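\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathsf{T}}

\begin{document}

\title[When does a brake remove a gene drive?]{When does a brake remove a gene drive? The sharp coextinction range and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reaction--diffusion model of Girardin, Calvez and D\'ebarre for a gene drive of fitness $1-a$ and a brake of fitness $1-b$ and dominance $h$. These authors proved that both alleles disappear if $a>1/2$ and $b$ is small enough, and conjectured that this holds for all $b\le a$. We find the exact range of their theorem: for $a>1/2$, coextinction occurs for all admissible population densities and initial conditions if and only if $hb(1-a)\le 2(1-b)(2a-1)$. The conjecture is thus true when $a\ge 2/3$ or $h=0$, and false in general. It is false even when the population density is constant. On the line it then fails as soon as $hb(1-a)\ge3(1-b)(2a-1)$. Moreover, if $h>0$ and $a$ is slightly above $1/2$, the drive survives for an open set of initial conditions on the line and in the plane, and radial drives spread at positive speed in every dimension.
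\end{abstract}

\keywords{long-time behavior, gene drive, brake, strong Allee effect, Fujita exponent}
\maketitle

\section{Introduction}

A homing gene drive copies itself onto the wild-type chromosome of heterozygotes, so it can invade a population in spite of a fitness cost. A brake \cite{Wu} does the same to the drive and leaves the wild type untouched. One hopes that the brake will first replace the drive and then be purged by selection. This scenario was examined for well-mixed populations in \cite{Vella,Rode}.

The spatial spread of a drive alone was studied in \cite{Tanaka}, and later with demographic feedback in \cite{GD,Klay}. Girardin, Calvez and D\'ebarre \cite{GCD} added the brake. They proved that a bistable drive and a sufficiently cheap brake both vanish, and conjectured from simulations that the brake only needs to be no more costly than the drive. We know of no later progress on this question. Here we determine exactly when their conclusion holds, and we disprove the conjecture.

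\subsection{The model}
Let $u$, $v$ and $z=1-u-v$ be the frequencies of the drive, the brake and the wild type at time $t\ge0$ and position $x\in\R^N$. Throughout, $0<b\le a<1$ and $h\in[0,1]$. We write
\[
\alpha=1-a,\qquad \beta=1-b,\qquad \gamma=1-hb,\qquad \delta=2a-1 .
\]
The fitnesses of the wild type, the drive and the brake, and the mean fitness, are
\[
g_0=z+\gamma v,\quad g_1=\alpha(u+2z),\quad g_2=\beta(v+2u)+\gamma z,\quad w=zg_0+ug_1+vg_2 .
\]
With $f_i=g_i/w-1$, regarded as functions of $(u,v)$, the system of \cite{GCD} is
\begin{equation}\label{sys}
\PP u=uf_1(u,v),\qquad \PP v=vf_2(u,v),\qquad \PP=\partial_t-\Delta-2\nabla(\log n)\cdot\nabla .
\end{equation}
As in \cite{GCD}, the population density $n(t,x)>0$ is given and satisfies:
\begin{enumerate}
\item[(H)] $\nabla\log n$ is uniformly H\"older-continuous with exponent larger than $\frac12$.
\end{enumerate}
Let $\TT=\{u\ge0,\ v\ge 0,\ u+v\le1\}$. An initial condition $(u_0,v_0)\in C(\R^N,\TT)$ is \emph{admissible} if $v_0\not\equiv0$ and $(u_0,v_0)\to(0,0)$ as $|x|\to\infty$. \emph{Coextinction} means that $\|u(t)\|_\infty+\|v(t)\|_\infty\to0$ as $t\to\infty$.

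The main theorem of \cite{GCD} states that, for $a>\frac12$, there is a non-explicit $b^\star(a,h)>0$ such that coextinction occurs for all admissible initial conditions when $b<b^\star$. The conjecture \cite[Sections 1.2 and 4.1]{GCD} is that this holds for all $b\le a$.

\subsection{Results}
For $a>\frac12$, the relevant quantity is
\[
\Lambda=\frac{hb\,(1-a)}{(1-b)(2a-1)} .
\]

\subsubsection{Coextinction}
The first result gives the exact range of validity of the theorem of \cite{GCD}.

\begin{thm}\label{thm:sharp}
Let $N\ge1$ and $a>\frac12$.
\begin{enumerate}
\item If $\Lambda\le2$, coextinction occurs for every $n$ satisfying \textup{(H)} and every admissible initial condition. Moreover, $\|u(t)\|_\infty$ decays exponentially, and $\|v(t)\|_\infty$ decays exponentially if $h>0$ and is $O(1/t)$ if $h=0$.
\item If $\Lambda>2$, there are a smooth, positive, time-independent density $n$, constant outside a ball, and a compactly supported admissible initial condition such that $(u,v)$ converges uniformly to $(\phi,0)$, where $\phi(x)>0$.
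\end{enumerate}
\end{thm}

The optimal condition on the brake is therefore
\[
b\le \frac{2(2a-1)}{2(2a-1)+h(1-a)} .
\]
It holds for all $b\le a$ if and only if $a\ge2/(4-h)$. This covers every $a>\frac12$ for a recessive brake, $a\ge\frac47$ for an additive brake, and $a\ge\frac23$ for any brake.

Part (1) follows the strategy of \cite{GCD}, which is to trap the solution in shrinking convex sets in the spirit of Weinberger \cite{Weinberger}. Our sets are different. The inequality $\Lambda\le2$ says that the drive is weakly dominated by a mixture of the two other alleles. We build the sets from the weighted geometric mean that is classically used to eliminate dominated strategies in the replicator equation \cite{Akin}.

\subsubsection{Persistence at constant density}
The simulations behind the conjecture were run with $n$ constant. The conjecture fails in that case too.

\begin{thm}\label{thm:line}
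Let $N=1$, let $n$ be constant, and assume $a>\frac12$ and $\Lambda\ge3$. Then there is a compactly supported admissible initial condition such that $(u,v)$ converges uniformly to $(\phi,0)$, where $\phi(x)>0$.
\end{thm}

These counterexamples come from finely tuned initial conditions, so one might still expect coextinction to be generic. The last result shows that it is not. It concerns a drive that has reached the edge of a ball $B_R$. The brake may be released in any amount inside the ball, and with frequency up to $\frac12$ outside.

\begin{thm}\label{thm:spread}
Let $N\ge1$, let $n$ be constant, and let $\varepsilon\in(0,1)$. There is $\eta>0$ such that, for every $m>0$, there are $a^\star>\frac12$ and $R^\star,c>0$ with the following property. Assume that $a\le a^\star$, that $hb\ge\varepsilon$, and that the admissible initial condition satisfies, for some $R\ge R^\star$,
\begin{equation}\label{data}
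u_0\le\eta\ \text{ and }\ v_0\le\tfrac12\ \text{ in }\{|x|\ge R\},\qquad \int_{B_1(Re_1)}u_0\ge m .
\end{equation}
\begin{enumerate}
\item If $N=1$, or if $(u_0,v_0)$ is radial, then $\displaystyle\liminf_{t\to\infty}\sup_{|x|\ge ct}u(t,x)>0$.
\item If $N=2$, then $\displaystyle\liminf_{t\to\infty}\|u(t)\|_\infty>0$, without any symmetry assumption.
\end{enumerate}
\end{thm}

For small $m$, condition \eqref{data} holds on a nonempty set of admissible initial conditions that is open for the uniform norm. The theorem includes all $a\le\frac12$. For comparison, the spreading results of Ducrot, Giletti and Matano \cite{DGM} are sharper but concern a prey of KPP type, which here requires $a\le\frac14$.

\subsection{Structure of the paper}
Section 2 collects identities. Section 3 proves Theorem \ref{thm:sharp}(1). Section 4 proves Theorems \ref{thm:sharp}(2) and \ref{thm:line}, and Section 5 proves Theorem \ref{thm:spread}. Section 6 discusses the results and what they leave open.

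\section{Preliminaries}

\subsection{Well-posedness}
By \cite[Section 2.1]{GCD}, $\alpha\le w\le1$ in $\TT$ and solutions stay in $\TT$. The wild type satisfies $\PP z=zf_0$. By (H), $\nabla\log n$ grows at most linearly in $x$, so the comparison principle holds for bounded functions. We use two consequences for admissible initial conditions.

First, $v>0$ and $z>0$ for $t>0$, by the strong maximum principle. Second, $(u,v)\to(0,0)$ as $|x|\to\infty$, locally uniformly in time. To see this, note that $\PP(u+v)\le C(u+v)$. On $[0,T]$, the sum $u+v$ therefore lies below the supersolution $e^{Mt}\big(\epsilon+C_\epsilon(1+|x|^2)^{-1}\big)$ for every $\epsilon>0$, with $M$ independent of $\epsilon$.

\subsection{Fitness differences}
Directly from the definitions,
\begin{equation}\label{diff}
g_1-g_0=\alpha u-\delta z-\gamma v,\qquad g_2-g_0=2\beta u-hbz-(1-h)bv .
\end{equation}
Since $wf_i=z(g_i-g_0)+u(g_i-g_1)+v(g_i-g_2)$, we obtain
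\begin{gather}
wf_1=z(\alpha u-\delta z)-2(a-hb)zv-(2\beta-\alpha)uv-\beta v^2,\label{f1}\\
f_0(0,v)\ge0,\qquad f_2(0,v)\le-b(1-v)\big(h(1-v)+(1-h)v\big).\label{edge}
\end{gather}

\subsection{The drive alone}
Let $F(u)=uf_1(u,0)$. By \eqref{f1},
\begin{equation}\label{k}
f_1(u,0)=k(u)(au-\delta),\qquad k(u)=\frac{1-u}{w(u,0)},\qquad \frac1{k(u)}=1+\frac{u(au-\delta)}{1-u}.
\end{equation}
Assume $a>\frac12$. Then $F$ is bistable with threshold $\theta=\delta/a$, and $F'(0)=-\delta$. Set $\Theta=\delta/\alpha$, so that $hb=\Lambda\beta\Theta$. On the edge $v=0$, the quantity $u-\Theta z$ has the sign of $u-\theta$, and \eqref{diff} gives
\begin{equation}\label{f2}
wf_2(u,0)=(2\beta-\alpha u)(u-\Theta z)+(2-\Lambda)\beta\Theta z .
\end{equation}
Thus $\Lambda>2$ exactly when a rare brake declines at the threshold state $(\theta,0)$. (It is stated in \cite[Section 2.3]{GCD} that $f_2(\theta,0)$ is always positive. By \eqref{f2} this requires $\Lambda<2$, which holds for the small values of $b$ in their theorem.)

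\section{Proof of Theorem \ref{thm:sharp}(1)}

In this section $a>\frac12$ and $\Lambda\le2$. Let $s=\alpha/(2\beta)\in(0,\frac12]$ and
\[
\chi(y)=\begin{cases}1-s+sy&\text{if }0\le y\le1,\\ y^s&\text{if }y\ge1,\end{cases}
\qquad \sigma(y)=\frac{y\chi'(y)}{\chi(y)}\in[0,s].
\]
The function $\chi$ is $C^1$ and concave, and $1-s\le\chi(y)\le1-s+sy$. We trap the solution in the convex sets $\{u\le\Theta z\chi(v/(\mu z))\}$ and let $\mu$ grow.

\subsection{Geometric lemmas}

\begin{lem}\label{lem:inward}
For every $\mu_0>0$ there is $\rho>0$ with the following property. If $\mu\ge\mu_0$, and $(u,v)\in\TT$ satisfies $v,z>0$ and $u=\Theta z\chi(y)$ with $y=v/(\mu z)$, then
\[
(1-\sigma(y))f_0+\sigma(y)f_2-f_1\ge\rho .
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma(y)$. By \eqref{diff},
\[
D:=(1-\sigma)g_0+\sigma g_2-g_1=2\beta(s-\sigma)(\Theta z-u)+\sigma(2-\Lambda)\beta\Theta z+\big((1-\sigma)\gamma+\sigma\beta\big)v .
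\]
The second term is nonnegative, and the third is at least $\beta v$. If $y\ge1$, the first term vanishes. If $y<1$, then
\[
s-\sigma\ge s(1-s)(1-y),\qquad \Theta z-u=s\Theta z(1-y),\qquad z(1-y)^2\ge(z-v/\mu_0)_+^2 .
\]
In both cases,
\[
D\ge2\beta s^2(1-s)\Theta\,(z-v/\mu_0)_+^2+\beta v .
\]
The right-hand side is continuous in $\TT$ and vanishes only at $(u,v)=(1,0)$. Our point lies in the compact set $\TT\cap\{u\le\Theta((1-s)z+sv/\mu_0)\}$, which does not contain $(1,0)$. Hence $D\ge\rho$ for some $\rho>0$ independent of $\mu$. We conclude since $w\le1$.
\end{proof}

\begin{lem}\label{lem:decay}
There are $\epsilon,\rho'>0$ such that $f_1\le-\rho'$ in $\TT\cap\{u\le(1-s)\Theta z+\epsilon v\}$.
\end{lem}

\begin{proof}
On the set corresponding to $\epsilon=0$, formula \eqref{f1} gives $wf_1\le-s\delta z^2-\beta v^2<0$. The claim follows by compactness.
\end{proof}

\subsection{Main proof}

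\emph{Step 1: trapping.} At time $1$, the functions $v$ and $z$ are positive and $(u,z)\to(0,1)$ at infinity. Since $\chi\ge1-s$ and $\chi(+\infty)=+\infty$, we can choose $\mu_0>0$ so small that $u<\Theta z\chi(v/(\mu_0z))$ everywhere at that time. Take $\rho$ from Lemma \ref{lem:inward} and set $\mu(t)=\mu_0e^{\rho(t-1)}$. We claim that
\begin{equation}\label{trap}
u<\Theta z\,\chi\Big(\frac{v}{\mu(t)z}\Big)\qquad\text{for all }t\ge1,\ x\in\R^N .
\end{equation}

On bounded time intervals, \eqref{trap} holds for large $|x|$. If it fails, there is therefore a first time $t_*>1$ at which equality holds, at some point $x_*$. Let $y_*$ be the value of $v/(\mu z)$ there, let $\sigma=\sigma(y_*)$, and define
\[
\ell(t,x)=\Theta\big(\chi(y_*)-y_*\chi'(y_*)\big)\,z(t,x)+\Theta\chi'(y_*)\,\frac{v(t,x)}{\mu(t)} .
\]
By concavity of $\chi$, we have $\ell-u\ge0$ for $1\le t\le t_*$, with equality at $(t_*,x_*)$. So $\PP(\ell-u)\le0$ at that point. There, the two terms of $\ell$ equal $(1-\sigma)u$ and $\sigma u$, and $u>0$. Hence
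\[
\PP(\ell-u)=u\big[(1-\sigma)f_0+\sigma(f_2-\rho)-f_1\big]\ge(1-s)\rho\,u>0 .
\]
This contradiction proves \eqref{trap}.

\emph{Step 2: extinction of the drive.} By \eqref{trap}, $u\le(1-s)\Theta z+s\Theta v/\mu(t)$. For large $t$, Lemma \ref{lem:decay} gives $\PP u\le-\rho'u$. Thus $\|u(t)\|_\infty\le Ce^{-\rho't}$.

\emph{Step 3: extinction of the brake.} By \eqref{edge} and Step 2, $f_0(u,v)\ge-Ce^{-\rho't}$. Since $\inf z(1,\cdot)>0$, comparison gives $z\ge\zeta$ for all $t\ge1$, for some constant $\zeta>0$. In particular $1-v\ge\zeta$, and \eqref{edge} yields
\[
\PP v\le v\big[Ce^{-\rho't}-b\zeta\big(h\zeta+(1-h)v\big)\big].
\]
The function $\tilde v=v\exp\big(Ce^{-\rho't}/\rho'-C/\rho'\big)$ is at most $v$, is comparable to $v$, and satisfies
\[
\PP\tilde v\le-b\zeta\tilde v\big(h\zeta+(1-h)\tilde v\big).
\]
Comparison with the associated ordinary differential equation gives the stated rates. \qed

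\section{Proofs of Theorems \ref{thm:sharp}(2) and \ref{thm:line}}

In this section $a>\frac12$, the density $n$ is smooth and independent of time, and $\nabla\log n$ has compact support. We write $A=\Delta+2\nabla(\log n)\cdot\nabla$.

\subsection{Stationary drives that the brake cannot invade}
The next proposition is a strong stable manifold construction by the Lyapunov--Perron method (see \cite{Henry}). We give the details because the initial condition must be valued in $\TT$.

\begin{prop}\label{prop:stable}
Let $\phi$ solve $A\phi+F(\phi)=0$ in $\R^N$, with $0<\phi<1$ and $\phi\to0$ at infinity. Assume that some bounded $\psi\in C^2(\R^N)$ satisfies
\[
\inf\psi>0,\qquad \sup\big(A\psi+f_2(\phi,0)\psi\big)<0 .
\]
Then some compactly supported admissible initial condition yields a solution that converges uniformly to $(\phi,0)$.
\end{prop}

\begin{proof}
Let $X$ be the space of continuous functions vanishing at infinity. The operator $A$ generates an analytic contraction semigroup on $X$. Set $L_1=A+F'(\phi)$ and $L_2=A+f_2(\phi,0)$. Comparison with $\psi$ gives $\|e^{tL_2}\|\le Ce^{-\omega_2t}$ for some $\omega_2>0$.

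Since $F'(\phi)+\delta\in X$, the operator $L_1$ is a relatively compact perturbation of $A-\delta$. Its spectrum in $\{\operatorname{Re}>-\delta\}$ thus consists of isolated eigenvalues of finite multiplicity. Choose $\omega\in(0,\min(\delta,\omega_2))$ such that the line $\{\operatorname{Re}=-\omega\}$ avoids this spectrum. Let $\Pi$ be the spectral projection associated with $\{\operatorname{Re}>-\omega\}$. As $L_1$ is sectorial, $\Pi$ has finite rank and, for some $\epsilon>0$ and all $t\ge0$,
\[
\|e^{tL_1}(I-\Pi)\|\le Ce^{-(\omega+\epsilon)t},\qquad \|e^{-tL_1}\Pi\|\le Ce^{(\omega-\epsilon)t}.
\]

With $u=\phi+y$, system \eqref{sys} reads $\partial_ty=L_1y+G_1$, $\partial_tv=L_2v+G_2$. Here $G_1$ and $G_2$ are smooth functions of $(y,v)$ near $0$. Up to quadratic terms, $G_1=\phi\,\partial_vf_1(\phi,0)v$ and $G_2=0$. Given $(y_0,v_0)\in X^2$, consider the equations
\begin{align*}
y(t)&=e^{tL_1}(I-\Pi)y_0+\int_0^te^{(t-\tau)L_1}(I-\Pi)G_1\,d\tau-\int_t^\infty e^{(t-\tau)L_1}\Pi G_1\,d\tau,\\
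v(t)&=e^{tL_2}v_0+\int_0^te^{(t-\tau)L_2}G_2\,d\tau,
\end{align*}
in the space of continuous $X^2$-valued functions with norm $\sup_{t\ge0}e^{\omega t}\|\cdot\|$. At the origin, the derivative of the right-hand side with respect to $(y,v)$ is strictly triangular, hence nilpotent. By the implicit function theorem, there is a solution for all small $(y_0,v_0)$, depending on them in a $C^1$ way.

This solution solves the system and decays exponentially. It satisfies $v(0)=v_0$ and $y(0)=(I-\Pi)y_0+\Gamma(y_0,v_0)$, where $\Gamma$ is $C^1$, takes values in the range of $\Pi$, and obeys $\Gamma(y_0,0)=O(\|y_0\|^2)$. It starts from $(y_0,v_0)$ precisely when
\begin{equation}\label{manifold}
\Pi y_0=\Gamma(y_0,v_0).
\end{equation}

By density, there is a finite-dimensional space $Y$ of compactly supported functions that $\Pi$ maps isomorphically onto its range. By the implicit function theorem again, for all small $(y_1,v_0)$ there is $y_2\in Y$ such that $y_0=y_1+y_2$ solves \eqref{manifold}, and $y_2\to0$ as $(y_1,v_0)\to0$.

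Take $v_0\ge0$ small, nonzero and compactly supported. Take $y_1=(\vartheta-1)\phi$, where $0\le\vartheta\le1$ is a compactly supported cutoff equal to $1$ on a large ball. Then $u_0=\vartheta\phi+y_2$ has compact support. Now $\max\phi<1$, and $\phi$ has a positive minimum on the fixed compact set that supports $Y$. So $(u_0,v_0)$ is valued in $\TT$ when the ball is large enough and $v_0$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(2)}
Let $\Lambda>2$. By \eqref{f2}, there is $\theta_1\in(\theta,1)$ such that $f_2(\cdot,0)<0$ on $[0,\theta_1]$. We first choose a radial profile $\phi(r)\le\theta_1$, and then deduce $n$ from it.

Let $\phi_{\rm in}$ be the local radial solution of $\Delta\phi+F(\phi)=0$ with $\phi_{\rm in}(0)=\theta_1$. Since $F(\theta_1)>0$, there is $r_0\in(0,1)$ such that $\phi_{\rm in}>\theta$ and $\phi_{\rm in}'<0$ on $(0,r_0]$.

Choose $\kappa>0$ such that $F(u)\le-\kappa^2u$ on $[0,\theta/2]$. In $\{r>1\}$, the functions $0$ and $\frac\theta2e^{-\kappa(r-1)}$ are a subsolution and a supersolution of the same equation. Between them lies a radial solution $\phi_{\rm out}$ with $\phi_{\rm out}(1)=\theta/2$, which is positive by the strong maximum principle. Since $r^{N-1}\phi_{\rm out}'$ is increasing and $\phi_{\rm out}\to0$, we have $\phi_{\rm out}'<0$.

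Let $\phi$ be smooth, equal to $\phi_{\rm in}$ on $[0,r_0]$ and to $\phi_{\rm out}$ on $[2,\infty)$, with $\phi'<0$ for $r>0$. Define the radial density $n$ by $n(0)=1$ and
\[
2(\log n)'=-\frac{\Delta\phi+F(\phi)}{\phi'} .
\]
The right-hand side is smooth and supported in $[r_0,2]$, and $A\phi+F(\phi)=0$. Proposition \ref{prop:stable} applies with $\psi=1$. \qed

\subsection{Proof of Theorem \ref{thm:line}}
We now take for $\phi$ the ground state on the line, and we build $\psi$ from $\phi^{3/2}$.

\emph{Step 1: parameters.} Let $q=\beta/\alpha\ge1$. The assumption $\Lambda\ge3$ reads $hb\ge3q\delta$. Since $hb\le b=1-q\alpha$, we get
\[
q\le\frac1{3\delta+\alpha}=\frac{2-\theta}{1+2\theta}.
\]
Consequently,
\begin{equation}\label{q}
\theta\le\tfrac13,\qquad a\le\tfrac35,\qquad 1\le2q-1\le\frac{3-4\theta}{1+2\theta}.
\end{equation}
Write $u=\theta\xi$ with $0\le\xi\le1.55$. By \eqref{k},
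\[
f_1(u,0)=\delta k\,(\xi-1),\qquad \frac1k=1+\frac{a\theta^2\xi(\xi-1)}{1-\theta\xi}.
\]
As $a\theta^2\le\frac1{15}$, we have $0.975\le1/k\le1.12$. Hence $\max k\le1.15\min k$ on this range.

\emph{Step 2: the ground state.} We have $\int_0^1\xi(1-\xi)\,d\xi=\frac16$ and $\int_1^{1.55}\xi(\xi-1)\,d\xi>0.2>\frac{1.15}6$. So $\int_0^uF$ has a first positive zero, which lies in $(\theta,1.55\,\theta)$. This zero is the maximum of a positive solution $\phi$ of $\phi''+F(\phi)=0$ that vanishes at $\pm\infty$ and satisfies $\phi'^2=-2\int_0^\phi F$.

From now on, $\xi=\phi/\theta$, and $k$, $f_1$, $f_2$ are evaluated at $u=\phi$, $v=0$. Then
\begin{equation}\label{E}
E:=\frac1{\delta k}\Big(\frac{\phi'}\phi\Big)^2=\frac2{k\xi^2}\int_0^\xi\tau(1-\tau)k(\theta\tau)\,d\tau\le\begin{cases}1.15&\text{if }\xi\le1,\\ 1.15/(3\xi^2)&\text{if }\xi\ge1.\end{cases}
\end{equation}

\emph{Step 3: the supersolution.} Let $Q=\xi(1-\theta)/(1-\theta\xi)$. By \eqref{diff},
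\[
f_2-f_1=k\big[(2q-1)\delta Q+\delta-hb\big]\le\delta k\big[(2q-1)Q+1-3q\big].
\]
The function $\psi_0=\phi^{3/2}$ satisfies $\psi_0''/\psi_0=-\frac32f_1+\frac34\delta kE$. Therefore
\[
\frac{\psi_0''+f_2\psi_0}{\delta k\psi_0}\le J:=(2q-1)\Big(Q-\frac32\Big)-\frac\xi2+\frac34E .
\]
We check that $J\le-0.01$, using \eqref{q} and \eqref{E}.
\begin{itemize}
\item If $\xi\le1$, then $Q\le\xi$, so $J\le\frac\xi2-\frac32+0.87\le-0.13$.
\item If $\xi\ge1$ and $Q\le\frac32$, then $J\le-0.5+0.29$.
\item If $\xi\ge1$ and $Q>\frac32$, then
\[
(2q-1)\Big(Q-\frac32\Big)\le\frac{3-4\theta}{1-1.55\,\theta}\cdot\frac{\xi-\frac32+\frac12\theta\xi}{1+2\theta}.
\]
Both factors are positive and increase with $\theta$. Taking $\theta=\frac13$ gives
\[
J\le3.45\,(0.7\,\xi-0.9)-\frac\xi2+\frac{0.29}{\xi^2}.
\]
This bound is convex in $\xi$. It equals $-0.9$ at $\xi=1$ and is less than $-0.016$ at $\xi=1.55$.
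\end{itemize}
Finally, $f_2(\phi,0)\to-hb<0$ at infinity. So $\psi=\psi_0+\epsilon$ satisfies the assumption of Proposition \ref{prop:stable} for small $\epsilon>0$. \qed

\section{Proof of Theorem \ref{thm:spread}}

The idea is the following. Ahead of the region reached by the drive, the brake decays exponentially. The few drive carriers that escape then obey, when $a=\frac12$, an inequality of the type $\partial_tu-\Delta u\ge u^2/4$. By the Fujita phenomenon, they must produce a new outbreak. This takes a bounded time, so the argument survives a small increase of $a$.

\subsection{Setting}
We may assume $a\le\frac35$. Let $K\ge1$ bound the first derivatives of $f_1$ and $f_2$ in $\TT$ for all such parameters. For $u\le\frac12$ we have $\frac12\le k\le\frac52$. Also $au-\delta\ge u/2-\delta_+$, where $\delta_+=\max(\delta,0)$. Using $0\le g_1\le2\alpha\le2w$, \eqref{k} and \eqref{edge}, we get
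\begin{equation}\label{bounds}
|f_1|\le1,\qquad f_1\ge\frac u4-3\delta_+-Kv\ \text{ if }u\le\tfrac12,\qquad f_2\le Ku-\varepsilon(1-v)^2 .
\end{equation}
Set
\[
\lambda=\frac{\sqrt\varepsilon}8,\qquad \omega=\frac{\lambda^2}{24},\qquad \kappa=\frac\lambda{48},\qquad \eta=\frac{\lambda^2}{96K}.
\]
We treat all cases together by defining a function $p$ and a speed $\nu$:
\begin{itemize}
\item $p(x)=x_1$ and $\nu=0$, in part (1) with $N=1$;
\item $p(x)=|x|$ and $\nu=0$, in part (1) with $N\ge2$;
\item $p(x)=x_1$ and $\nu=2\kappa$, in part (2).
\end{itemize}
For $r>0$, let $\Omega_r=\{(t,x):t\ge0,\ p(x)+\nu t\ge r\}$.

\subsection{Lemmas on the leading edge}

\begin{lem}\label{lem:barrier}
Assume that $v_0\le\frac12$ in $\{p\ge r\}$ and that $u\le4\eta$ in $\Omega_r\cap\{t\le t_1\}$. Then, in $(0,t_1]\times\R^N$,
\[
\partial_tu-\Delta u\ge u\Big(\frac u4-3\delta_+-2Ke^{-\kappa\xi}-Ke^{-\omega t}\Big),\qquad \xi=p(x)+\nu t-r .
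\]
\end{lem}

\begin{proof}
Where $\xi<0$, this follows from $f_1\ge-1$. In $\Omega_r$, set
\[
V=\frac1{\cosh(\lambda\xi)},\qquad y=\frac12e^{-\omega t},\qquad \bar v=V+(1-V)y .
\]
We have $-\lambda V\le V'\le0$, $\Delta p\ge0$, and
\[
-V''=\lambda^2V(2V^2-1)\ge\lambda^2V\big(\tfrac12-8(1-V)^2\big).
\]
Moreover $V\le\bar v\le1$ and $\varepsilon(1-\bar v)^2\ge16\lambda^2(1-V)^2$. Hence
\begin{align*}
\partial_t\bar v-\Delta\bar v+\varepsilon(1-\bar v)^2\bar v&\ge\bar v\Big[\lambda^2\Big(\frac V4+8(1-V)^2\Big)-\omega-\nu\lambda\Big]\\
&\ge\bar v\Big[\frac{\lambda^2}8-\frac{\lambda^2}{12}\Big]=4K\eta\,\bar v .
\end{align*}
By \eqref{bounds}, $v$ satisfies the opposite inequality in $\Omega_r\cap\{t\le t_1\}$. Also $\bar v=1$ where $\xi=0$, and $\bar v\ge\frac12$ at $t=0$. By comparison, $v\le\bar v\le2e^{-\kappa\xi}+e^{-\omega t}$ in this region. We conclude with \eqref{bounds}.
\end{proof}

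The next lemma is a variant of the critical Fujita theorems in the plane and on the half-line \cite{Fujita,Hayakawa,LM}. Its proof uses the test function method \cite{MP,Zhang}.

\begin{lem}\label{lem:fujita}
Let $(d,\nu)$ be $(1,0)$ or $(2,2\kappa)$. No positive function $U\in C^{1,2}([0,\infty)\times\R^d)$ satisfies
\[
\partial_tU-\Delta U\ge U\Big(\frac U4-2Ke^{-\kappa(x_1+\nu t)}-Ke^{-\omega t}\Big).
\]
\end{lem}

\begin{proof}
Let $\xi=x_1+\nu t$ and $W=2Ke^{-\kappa\xi}$. After multiplying $U$ by $\exp(-Ke^{-\omega t}/\omega)\le1$, we may assume that $\partial_tU-\Delta U+WU\ge U^2/4$. We first find a locally Lipschitz weight $H(\xi)\ge0$ such that $H''+\nu H'\ge WH$ in the sense of distributions.

If $d=1$, let $H=0$ for $\xi\le0$, and let $H$ solve $H''=WH$, $H(0)=0$, $H'(0)=1$ for $\xi\ge0$. For $\xi>0$, convexity gives $\xi\le H\le\xi H'$. Hence $(\log H')'\le\xi W$, which is integrable, and $H'$ is bounded.

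If $d=2$, let $H=\exp(-W/\kappa^2)$. Then $H''+\nu H'=(W+W^2/\kappa^2)H$. Moreover $H\le1$ and $\int_\R H'^2/H\,d\xi<\infty$.

Let $Q_R=[0,2R^2]\times B_{2R}$. In both cases, for $R\ge1$,
\begin{equation}\label{weights}
\iint_{Q_R}H\le CR^4,\qquad \iint_{Q_R\cap\{|x|\ge R,\ H>0\}}\frac{H'^2}H\le CR^2 .
\end{equation}
For the second bound when $d=2$, integrate first in $t$.

Let $\vartheta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\zeta=\vartheta(|x|/R)^4\vartheta(t/R^2)^4$. Then $|\partial_t\zeta|+|\Delta\zeta|\le CR^{-2}\zeta^{1/2}$ and $|\nabla\zeta|\le CR^{-1}\zeta^{1/2}$. Multiply the inequality for $U$ by $H\zeta$ and integrate by parts. The term at $t=0$ has the favorable sign. By the Cauchy--Schwarz inequality and \eqref{weights},
\[
\frac14\iint U^2H\zeta\le\iint U\big(H|\partial_t\zeta+\Delta\zeta|+2|H'||\nabla\zeta|\big)\le C\Big(\iint_{\{\zeta<1\}}U^2H\zeta\Big)^{1/2}.
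\]
This shows first that $\iint U^2H<\infty$. The right-hand side then tends to $0$ as $R\to\infty$. So $\iint U^2H=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:advance}
For all $m',L>0$ there are $a^\star\in(\frac12,\frac35]$ and $R^\star,T>0$ with the following property. Assume that $a\le a^\star$, $hb\ge\varepsilon$, $r\ge R^\star$, and $v_0\le\frac12$ in $\{p\ge r\}$. Assume also that
\[
u(t_0,x_0)\ge m'\quad\text{for some }t_0\ge1\text{ and }x_0\text{ with }\ r-L\le p(x_0)+\nu t_0\le r .
\]
Then $u\ge4\eta$ at some point of $\Omega_r\cap\{t\le t_0+T\}$.
\end{lem}

\begin{proof}
Otherwise there are solutions $(u_j,v_j)$ with $a_j\le\frac12+\frac1j$ and $r_j\ge j$, and points $(t_j,x_j)$ as in the statement, such that $u_j<4\eta$ in $\Omega_{r_j}\cap\{t\le t_j+j\}$. In the radial case we may take $x_j=|x_j|e_1$, and $|x_j|\to\infty$.

By parabolic estimates, a subsequence of $u_j(t+t_j,x+x_j)$ converges in $C^{1,2}_{\rm loc}((-1,\infty)\times\R^N)$ to some $U\ge0$. Since $U(0,0)\ge m'$ and $\partial_tU-\Delta U\ge-U$, we have $U>0$ for $t\ge0$. In the radial case, $U$ depends only on $(t,x_1)$.

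Along a further subsequence, $p(x+x_j)+\nu(t+t_j)-r_j$ converges to $x_1+\nu t-l$ for some $l\in[0,L]$. Passing to the limit in Lemma \ref{lem:barrier} shows that $U(t,x+le_1)$ contradicts Lemma \ref{lem:fujita}.
\end{proof}

\subsection{Main proof}
Since $|f_1|\le1$, for all $t,\tau\ge0$ we have
\begin{equation}\label{heat}
e^{-\tau}e^{\tau\Delta}u(t)\le u(t+\tau)\le e^{\tau}e^{\tau\Delta}u(t).
\end{equation}
By \eqref{data} and \eqref{heat}, there is $L\ge2$, depending only on $\eta$ and $N$, such that $u<4\eta$ for $t\le1$ and $|x|\ge R+L-1$. Likewise, $u(1,Re_1)\ge m'$ for some $m'\in(0,4\eta]$ depending only on $m$, $\eta$ and $N$. Take $a^\star$, $R^\star$ and $T$ from Lemma \ref{lem:advance}.

For $j\ge1$, let $r_j=R+jL$, and let $\tau_j$ be the first time at which $u\ge4\eta$ somewhere in $\Omega_{r_j}$. Recall that $u$ vanishes at infinity, locally uniformly in time. So each finite $\tau_j$ is attained at some point $x_j$, and the nondecreasing sequence $\tau_j$ tends to $\infty$. The choice of $L$ gives $\tau_1>1$.

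Lemma \ref{lem:advance}, applied at $(1,Re_1)$ with $r=r_1$, gives $\tau_1\le1+T$. Suppose that $\tau_j<\infty$. If $(\tau_j,x_j)\in\Omega_{r_{j+1}}$, then $\tau_{j+1}=\tau_j$. If not, the lemma applies at $(\tau_j,x_j)$ with $r=r_{j+1}$. Hence, for all $j$,
\[
\tau_{j+1}\le\tau_j+T,\qquad \tau_j\le1+jT .
\]

Given $t\ge\tau_1$, choose $j$ such that $\tau_j\le t<\tau_{j+1}$. The gradient of $u$ is uniformly bounded for times at least $1$. So $u(\tau_j,\cdot)\ge2\eta$ on a ball of fixed radius centered at $x_j$. Since $t-\tau_j\le T$, \eqref{heat} gives $u(t,x_j)\ge\eta_1$ for some $\eta_1>0$ independent of $t$. This proves part (2).

When $\nu=0$, we also have $|x_j|\ge2j$ and $t\le1+(j+1)T$. Thus $|x_j|\ge t/T$ for large $t$, which proves part (1) with $c=1/T$. \qed

\section{Discussion}

\subsection{On the simulations behind the conjecture}
Coextinction is illustrated in \cite{GCD} with $(a,b,h)=(0.55,0.45,0.5)$. Here $\Lambda=81/44<2$, so Theorem \ref{thm:sharp} proves what was observed. With the same costs and $h=1$, we have $\Lambda=81/22>3$, and Theorem \ref{thm:line} gives a counterexample. It also gives one for $(a,b,h)=(0.6,0.6,1)$, where $\Lambda=3$ and the phase portrait in \cite{GCD} suggests that the wild type is globally attractive without diffusion.

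\subsection{On what remains open}
Theorem \ref{thm:sharp} is optimal in the setting of \cite{GCD}, where $n$ is arbitrary. If only constant densities are allowed, we have not found the exact range. On the line, coextinction always occurs for $\Lambda\le2$ and can fail for $\Lambda\ge3$, and we leave open the interval in between. The constant $a^\star$ of Theorem \ref{thm:spread} comes from a compactness argument and may be very close to $\frac12$. We also do not know whether radial symmetry can be removed from part (1) of that theorem.

\subsection{On biological implications}
Within this model, bistability alone does not guarantee that a brake removes a drive. A guarantee valid for all population densities holds exactly when a rare brake does not decline at the introduction threshold of the drive. This depends on the dominance of the brake as well as on its cost. In particular, a brake with a fully recessive cost removes every bistable drive that is at least as costly.

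\begin{thebibliography}{99}
\bibitem{Akin} E. Akin, Domination or equilibrium, \emph{Math. Biosci.} 50 (1980), 239--250.
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Spreading speeds for multidimensional reaction--diffusion systems of the prey--predator type, \emph{Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1907.02592.
\bibitem{Fujita} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.
\bibitem{GCD} L. Girardin, V. Calvez, F. D\'ebarre, Catch me if you can: a spatial model for a brake-driven gene drive reversal, \emph{Bull. Math. Biol.} 81 (2019); arXiv:1812.06641.
\bibitem{GD} L. Girardin, F. D\'ebarre, Demographic feedbacks can hamper the spatial spread of a gene drive, arXiv:2101.11255.
\bibitem{Hayakawa} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, \emph{Proc. Japan Acad.} 49 (1973), 503--505.
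\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Klay} L. Kl\"ay, L. Girardin, V. Calvez, F. D\'ebarre, Pulled, pushed or failed: the demographic impact of a gene drive can change the nature of its spatial spread, arXiv:2210.13935.
\bibitem{LM} H. A. Levine, P. Meier, A blowup result for the critical exponent in cones, \emph{Israel J. Math.} 67 (1989), 129--136.
\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).
\bibitem{Rode} N. O. Rode, V. Courtier-Orgogozo, F. D\'ebarre, Can a population targeted by a CRISPR-based homing gene drive be rescued?, \emph{G3} 10 (2020), 3403--3415.
\bibitem{Tanaka} H. Tanaka, H. A. Stone, D. R. Nelson, Spatial gene drives and pushed genetic waves, \emph{Proc. Natl. Acad. Sci. USA} 114 (2017), 8452--8457.
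\bibitem{Vella} M. R. Vella, C. E. Gunning, A. L. Lloyd, F. Gould, Evaluating strategies for reversing CRISPR-Cas9 gene drives, \emph{Sci. Rep.} 7 (2017), 11038.
\bibitem{Weinberger} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, \emph{Rend. Mat.} (6) 8 (1975), 295--310.
\bibitem{Wu} B. Wu, L. Luo, X. J. Gao, Cas9-triggered chain ablation of cas9 as a gene drive brake, \emph{Nat. Biotechnol.} 34 (2016), 137--138.
\bibitem{Zhang} Q. S. Zhang, A blow-up result for a nonlinear wave equation with damping: the critical case, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 109--114.
\end{thebibliography}

\end{document}
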